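\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title[Tensor squares for alternating groups]{Closed families and tensor squares of representations of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $n\ge5$ the alternating group $A_n$ has an irreducible representation whose tensor square contains every irreducible representation. This answers a question of Heide, Saxl, Tiep and Zalesski. We also prove, for all sufficiently large staircases, Slonim's conjecture on the tensor products of the two halves of a staircase Specht module. The proofs use explicit homomorphisms defined by closed families of lattice points, together with the cyclic form of Saxl's conjecture recently proved by OpenAI.
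\end{abstract}

\section{Introduction}

Let $n\ge5$ and let $A_n$ be the alternating subgroup of the symmetric group $S_n$. All modules are over $\C$. Call a module for a finite group \emph{full} if every irreducible module for the group is one of its summands. Given a partition $\lambda$ of $n$, write $S^\lambda$ for the Specht module, $\chi^\lambda$ for its character and $\lambda'$ for the conjugate partition. The restriction of $S^\lambda$ to $A_n$ is irreducible if $\lambda\ne\lambda'$, and otherwise has two irreducible summands. Our main aim is Theorem~\ref{thm:main} below, which exhibits an irreducible $A_n$-module with a full tensor square. Heide, Saxl, Tiep and Zalesski asked in \cite[Remark~1.3(3)]{HSTZ} whether such a module always exists. Our proof covers every $n$ and needs no machine computation.

The problem can be restated using the Kronecker coefficient $g(\lambda,\mu,\nu)$, the multiplicity of $S^\nu$ in $S^\lambda\otimes S^\mu$. It suffices to find $\lambda\neq\lambda'$ such that
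\begin{equation}\label{eq:aim}
g(\lambda,\lambda,\nu)+g(\lambda,\lambda,\nu')>0\quad\text{for every partition $\nu$ of $n$.}
\end{equation}
We use the following partitions. Addition of partitions is componentwise.

\begin{definition}\label{defn:lambda}
Let $\rho_m=(m,m-1,\ldots,1)$ and $N_m=m(m+1)/2$. Given $n\ge5$, write $n=N_m+r$ where $1\le r\le m+1$. Set $u=0$ if $m\le24$ and $u=\lfloor r/4\rfloor$ if $m\ge25$. Define
\[\lambda(n)=\rho_m+\bigl(\lceil r/2\rceil-u,\ \lfloor r/2\rfloor-u,\ u,\ u\bigr).\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\ge5$. The restriction of $S^{\lambda(n)}$ to $A_n$ is irreducible and its tensor square is full.
\end{theorem}

\begin{theorem}\label{thm:halves}
Let $n=N_m$ and let $U^+$ and $U^-$ be the irreducible summands of the restriction of $S^{\rho_m}$ to $A_n$. If $m$ is sufficiently large then each of $U^+\otimes U^+$, $U^+\otimes U^-$ and $U^-\otimes U^-$ contains every non-trivial irreducible $A_n$-module.
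\end{theorem}

Slonim \cite[Conjecture~9.1]{Slonim} conjectured the conclusion of Theorem~\ref{thm:halves} for all $m\ge3$, on the evidence of computations for $m\le10$. We do not make our threshold explicit, and so finitely many cases of his conjecture remain open. Theorem~\ref{thm:main} does not depend on Theorem~\ref{thm:halves}.

\begin{example}\label{ex:nine}
The first few partitions $\lambda(n)$ are as follows.
\[\begin{array}{c|ccccccc}
n&5&6&7&8&9&10&11\\ \hline
\lambda(n)&(3,2)&(4,2)&(4,2,1)&(4,3,1)&(5,3,1)&(5,4,1)&(5,3,2,1)
\end{array}\]
Take $n=9$. Corollary~\ref{cor:stack} and Proposition~\ref{prop:span} show that $S^{(5,3,1)}\otimes S^{(5,3,1)}$ contains $S^\nu$ whenever $\nu$ is obtained by adding a box to the label of a summand of $S^{(5,3)}\otimes S^{(5,3)}$. By Proposition~\ref{prop:tworow}, these labels include all partitions of $8$ with at most four parts, except perhaps $(4,4)$, $(3,3,1,1)$ and $(2^4)$. Adding a box gives every partition of $9$ with at most four parts, and also $(5,1^4)$. Up to conjugation there are no other partitions of $9$, so~\eqref{eq:aim} holds.
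\end{example}

\subsection*{Motivation}
Heide, Saxl, Tiep and Zalesski proved in \cite[Theorem~1.2]{HSTZ} that the Steinberg module of a finite simple group of Lie type has a full tensor square, unless the group is $\mathrm{PSU}_d(q)$ with $d$ coprime to $2(q+1)$. The alternating groups are the only other infinite family of non-abelian finite simple groups. The question for these groups led to two conjectures on symmetric groups, recorded in \cite[Conjectures~1.1 and~1.2]{PPV}. The tensor square conjecture asks for a Specht module with a full tensor square, and Saxl's conjecture proposes $S^{\rho_m}$ when $n=N_m$.

\subsection*{Background}
Early work on Saxl's conjecture found summands of special forms, among them hooks and two-row partitions for large $m$ \cite{PPV}, partitions comparable with $\rho_m$ in the dominance order \cite{Ikenmeyer}, and double hooks \cite{Bessenrodt}. Luo and Sellke \cite{LuoSellke} showed that almost all partitions occur, and Harman and Ryba \cite{HarmanRyba} showed that the tensor cube is full.

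Both conjectures were settled in 2026 by OpenAI \cite{OAISaxl,OAIUniversal}, the first for $n\ne2,4,9$. The proof of Saxl's conjecture, of which \cite{Slonim} is an exposition, shows that a particular cyclic submodule of $S^{\rho_m}\otimes S^{\rho_m}$ is full. We quote this as Theorem~\ref{thm:OAI} and depend on it throughout. These results do not answer the original question, as discussed in \cite[\S9.2]{Slonim}. If $S^\lambda\otimes S^\lambda$ contains the sign module then $\lambda=\lambda'$, and so $S^\lambda$ splits on restriction to $A_n$.

Pak and Panova \cite[Theorem~1.1]{PakPanova} proved that $g(\rho_m,\rho_m,\nu)\ge|\chi^\nu(\sigma)|$, where the cycle lengths of $\sigma$ are the diagonal hook lengths of $\rho_m$. The main work in Theorem~\ref{thm:halves} is to make this inequality strict for all $\nu$ other than $(n)$ and $(1^n)$.

Our method resembles the treatment of plethysms by Paget and Wildon \cite{PagetWildon}. They attach an explicit homomorphism to a family of tableaux, use an ordering to exclude the unwanted terms of a signed sum, and locate the extremal summands at families that are downwardly closed. Our argument for tensor squares is similar, with ordered pairs in place of tableaux. Related uniqueness arguments for Kronecker products appear in \cite{Vallejo,Ikenmeyer}. For the staircase family, our homomorphism and its analysis are those of \cite{OAISaxl} (see \cite[Lemma~4.2]{Slonim}). The gain from allowing arbitrary families is that the part outside the closed subfamily may be varied. This lets us treat every $n$, and also produces the large multiplicities needed for Theorem~\ref{thm:halves}.

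\subsection*{Outline}
Notation and standard results are collected in \S\ref{sec:prelim}. In \S\ref{sec:homs} we attach to each family of lattice points a submodule of a tensor square, and to each closed subfamily a homomorphism onto an induced module. Families of two-row type are studied in \S\ref{sec:tworow}. Theorems~\ref{thm:main} and~\ref{thm:halves} are proved in \S\ref{sec:proof} and \S\ref{sec:halves}, which may be read in either order.

Both proofs have the same plan. We choose families with a triangle as a closed subfamily. The triangle contributes a full module, so to find $S^\nu$ it is enough to find, in the module given by the remaining points, a summand whose Young diagram lies inside that of $\nu$.

\section{Preliminary definitions and results}\label{sec:prelim}

\subsection{Partitions}
We write $\kappa\subseteq\nu$ for containment of Young diagrams, and $\alpha\sqcup\beta$ for the partition whose parts are those of $\alpha$ together with those of $\beta$. Thus $(\alpha\sqcup\beta)'=\alpha'+\beta'$. Let $R_t(\nu)=\nu_1+\cdots+\nu_t$.

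\begin{lemma}\label{lemma:rows}
Let $\nu$ be a partition of $n$ with $R_t(\nu)\ge R_t(\nu')$. If $\nu_t\ge t$ then $R_t(\nu)\ge t\sqrt n$. Otherwise $R_t(\nu)+R_t(\nu')=n+c$, where $c$ is the number of boxes $(i,j)$ of $\nu$ with $i,j\le t$.
\end{lemma}

\begin{proof}
Let $R=R_t(\nu)$. If $\nu_t<t$ then every box lies in the first $t$ rows or the first $t$ columns, giving the second claim. If $\nu_t\ge t$ then, since $\nu_t,\nu'_t\le R/t$, at most $(R/t-t)^2$ boxes lie in neither. Hence $n\le2R-t^2+(R/t-t)^2=R^2/t^2$.
\end{proof}

\subsection{Specht modules}
As in \cite{James}, the permutation module $M^\lambda$ has a basis of tabloids $\{t\}$, and $S^\lambda$ is spanned by the polytabloids $e(t)=\sum_\sigma\sgn(\sigma)\{t\sigma\}$, where $\sigma$ runs over the column stabilizer of $t$. Up to sign, $e(t)$ depends only on the partition of the entries of $t$ into columns. We write $[U:\kappa]$ for the multiplicity of $S^\kappa$ in a module $U$. By Young's rule $[M^\mu:\kappa]$ is the number of semistandard $\kappa$-tableaux of content $\mu$, and this is positive precisely when $\kappa$ dominates $\mu$.

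\subsection{Induced products}
If $U$ and $V$ are modules for $S_a$ and $S_b$, let $U\cdot V$ be the $S_{a+b}$-module induced from their outer tensor product $U\boxtimes V$.

\begin{lemma}\label{lemma:ind}\leavevmode
\begin{enumerate}
\item[(i)] Let $U$ be an $S_a$-module and $V$ a full $S_b$-module. If $\kappa\subseteq\nu$ are partitions of $a$ and $a+b$ then $[U\cdot V:\nu]\ge[U:\kappa]$.
\item[(ii)] Let $\mu$ have at most $t$ parts, each at most $c$. If $R_t(\nu)\ge tc$ then there exists $\eta\subseteq\nu$ such that $S^\eta$ is a summand of $M^\mu$.
\item[(iii)] If $S^\eta$ is a summand of $S^{\eta^1}\cdots S^{\eta^T}$ then, for any partitions $\theta,\theta^1,\ldots,\theta^T$ with $|\theta|=\sum_i|\theta^i|$,
\[[S^{\eta^1+\theta^1}\cdots S^{\eta^T+\theta^T}:\eta+\theta]\ge[S^{\theta^1}\cdots S^{\theta^T}:\theta].\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the branching rule shows that the restriction of $S^\nu$ to $S_a\times S_b$ has a summand $S^\kappa\boxtimes S^\eta$ for some $\eta$. Now use Frobenius reciprocity. For (ii), note that $R_j(\nu)\ge jc$ for all $j\le t$. Hence the first $|\mu|$ boxes of $\nu$, read row by row, form a partition dominating $\mu$.

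Part (iii) is the usual semigroup property. Let $P$ be the direct sum of the irreducible polynomial representations of a large general linear group, with the Cartan product. The multiplicities are dimensions of spaces of highest weight vectors in the integral domain $P^{\otimes T}$, and multiplication by a non-zero highest weight vector is injective.
\end{proof}

\section{Homomorphisms defined using closed families}\label{sec:homs}

\subsection{Families}
\begin{definition}\leavevmode
\begin{enumerate}
\item[(i)] A \emph{family} is a finite multiset of points of $\N\times\N$, where $\N=\{1,2,\ldots\}$. Repeated points are regarded as distinct elements.
\item[(ii)] A family has \emph{type} $\lambda$ if, for each $j$, exactly $\lambda'_j$ of its elements have first coordinate $j$ and exactly $\lambda'_j$ have second coordinate $j$.
\item[(iii)] The \emph{height} of $(i,j)$ is $i+j$. A subfamily $Z$ of $X$ is \emph{closed} if each element of $Z$ has smaller height than each element of $X\setminus Z$.
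\end{enumerate}
\end{definition}

Let $X$ be a family of type $\lambda$, and number its elements from $1$ to $|\lambda|$. Let $t_1$ be a $\lambda$-tableau whose $j$th column contains the elements with first coordinate $j$, and define $t_2$ in the same way using second coordinates. Set
\[w_X=e(t_1)\otimes e(t_2)\in S^\lambda\otimes S^\lambda.\]
The submodule $W(X)$ generated by $w_X$ does not depend on the choices made. If $\Y$ is a set of families of the same type, we write $W(\Y)=\sum_{Y\in\Y}W(Y)$.

The \emph{triangle} $\Delta_k$ consists of one copy of each point of height at most $k+1$. It has type $\rho_k$, and we may take $t_2$ to be $t_1$ with each row reversed. Thus $W(\Delta_k)$ is the module denoted $W_k$ in \cite{Slonim}.

\begin{theorem}[{\cite{OAISaxl}; see \cite[Lemma~1.2]{Slonim}}]\label{thm:OAI}
For every $k\ge1$, the module $W(\Delta_k)$ is full.
\end{theorem}

\subsection{Homomorphisms}
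\begin{proposition}\label{prop:closed}
Let $\alpha$ and $\beta$ be partitions such that no part of $\beta$ exceeds a part of $\alpha$. Let $\Y$ be a set of families of type $\alpha$ and let $Z$ be a family of type $\beta$. If $Z$ is closed in the disjoint union $Y\sqcup Z$ for each $Y\in\Y$, then there is a surjective homomorphism
\[\sum_{Y\in\Y}W(Y\sqcup Z)\longrightarrow W(\Y)\cdot W(Z).\]
\end{proposition}

\begin{proof}
Let $\lambda=\alpha\sqcup\beta$ and let $\alpha$ have $\ell$ parts. Define an endomorphism $\pi$ of $M^\lambda\otimes M^\lambda$ that fixes a tensor product of two tabloids if they have the same set of entries below row $\ell$, and otherwise sends it to zero. This map commutes with the symmetric group. Grouping the fixed basis elements by their set of entries below row $\ell$ identifies its image with $(M^\alpha\otimes M^\alpha)\cdot(M^\beta\otimes M^\beta)$.

Let $X=Y\sqcup Z$, where $Y\in\Y$. This family has type $\lambda$, and we may choose $t_1$ and $t_2$ so that $Y$ fills their first $\ell$ rows. We have
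\[w_X=\sum_{\sigma,\tau}\sgn(\sigma)\sgn(\tau)\,\{t_1\sigma\}\otimes\{t_2\tau\},\]
where $\sigma$ preserves first coordinates and $\tau$ preserves second coordinates. A term survives $\pi$ if and only if $Z\sigma=Z\tau$. In this case the subfamily $J=Z\sigma=Z\tau$ has the same size as $Z$, the same sum of first coordinates and the same sum of second coordinates. Since $Z$ is closed, it is the unique subfamily of its size with least total height. Therefore $J=Z$.

The surviving terms are thus those in which $\sigma$ and $\tau$ preserve both $Y$ and $Z$. Their sum factorizes, giving $w_X\pi=w_Y\otimes w_Z$. As $Y$ varies these elements generate $W(\Y)\cdot W(Z)$.
\end{proof}

For example, $\{(1,1)\}$ is closed in $\Delta_2$, so $S^{(2,1)}\otimes S^{(2,1)}$ maps onto $M^{(2,1)}$. Some hypothesis on $Z$ is needed: if $Y$ and $Z$ are both $\{(1,1)\}$, then $W(Y\sqcup Z)$ has dimension $1$, while $W(Y)\cdot W(Z)$ has dimension $2$.

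\begin{corollary}\label{cor:stack}
Suppose that the parts of $\lambda$, in order, are those of $\alpha^1,\ldots,\alpha^T,\rho_k$, where $k\ge1$. Let $\Y$ be a set of families of type $\alpha^1$, and let $Y_i$ be a family of type $\alpha^i$ for $2\le i\le T$. Suppose that, for each $Y\in\Y$, every element of a term of the sequence $Y,Y_2,\ldots,Y_T,\Delta_k$ is higher than every element of the next term. If $\kappa\subseteq\nu$ are partitions of $|\lambda|-N_k$ and $|\lambda|$ then
\[g(\lambda,\lambda,\nu)\ge[\,W(\Y)\cdot W(Y_2)\cdots W(Y_T):\kappa\,].\]
\end{corollary}

\begin{proof}
By $T$ applications of Proposition~\ref{prop:closed}, $W(\Y)\cdot W(Y_2)\cdots W(Y_T)\cdot W(\Delta_k)$ is a summand of $S^\lambda\otimes S^\lambda$. Now apply Theorem~\ref{thm:OAI} and Lemma~\ref{lemma:ind}(i).
\end{proof}

\section{Families of two-row type}\label{sec:tworow}

Let $B_b$ consist of one copy of each point of height $b+1$ or $b+2$. This family has type $(b+1,b)$. The case $a=b+1$ of the next result, and the device for removing cycles, are taken from \cite[Lemma~4.3]{Slonim}.

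\begin{proposition}\label{prop:span}
Let $\alpha=(a,b)$ where $a>b\ge1$. Let $\Y$ be the set of families of type $\alpha$ whose elements all have height at least $b+1$. Then $W(\Y)=S^\alpha\otimes S^\alpha$. If $a=b+1$ then $W(B_b)=S^\alpha\otimes S^\alpha$.
\end{proposition}

\begin{proof}
Given $\alpha$-tableaux $t_1$ and $t_2$, form a bipartite multigraph whose left vertices are the columns of $t_1$ and whose right vertices are the columns of $t_2$. Each entry gives an edge joining the two columns that contain it. The components are paths and cycles.

Suppose that a column $\{x,y\}$ of $t_1$ lies on a cycle, and let $\{z\}$ be a singleton column of $t_1$. The Garnir relation for $x,y,z$ expresses $e(t_1)$ as a signed sum of two polytabloids, in which these columns are replaced by $\{y,z\},\{x\}$ and by $\{x,z\},\{y\}$. Each replacement opens the cycle and attaches it to the path through $z$. By induction, $S^\alpha\otimes S^\alpha$ is spanned by the $e(t_1)\otimes e(t_2)$ whose graphs have no cycles.

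Take such a graph and delete its leaves. What remains is a union of paths covering $b$ left and $b$ right vertices. The paths with a surplus left vertex may be paired with those having a surplus right vertex. So we may list all $2b$ vertices, alternately left and right, in such a way that edges join only consecutive vertices. Reordering the columns of length $2$ does not change the polytabloids. Do this so that the left vertices in the list are columns $1,2,\ldots,b$ and the right vertices are columns $b,b-1,\ldots,1$.

Now regard each entry as the point given by its two column numbers. Entries joining vertices in the list have height $b+1$ or $b+2$, and every other entry has a coordinate greater than $b$. Hence the resulting family is in $\Y$. If $a=b+1$ then the graph is a single path and the family is $B_b$.
\end{proof}

Say that a partition is \emph{admissible} if it has at most four parts and is not of the form $(x,x,y,y)$, where $y=0$ is allowed. In particular, every partition of an odd number into at most four parts is admissible. Products of two-row Specht modules are known in general \cite{Rosas}, and the odd case of the next result is in \cite{BWZ}. We give a short proof of what we need.

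\begin{proposition}\label{prop:tworow}
Let $\alpha=(a,b)$ where $a-b\in\{1,2\}$. If $\kappa$ is an admissible partition of $a+b$ then $g(\alpha,\alpha,\kappa)>0$.
\end{proposition}

\begin{proof}
Let $V=\C^2\otimes\C^2$, on which $\mathrm{SL}_2\times\mathrm{SL}_2$ acts as $\mathrm{SO}_4$, and write $\nabla^\kappa$ for the Schur functor. By Schur--Weyl duality, $g(\alpha,\alpha,\kappa)$ is the multiplicity of $\Sym^{a-b}\C^2\otimes\Sym^{a-b}\C^2$ in $\nabla^\kappa V$. This irreducible module is $V$ if $a-b=1$, and is $\Sym^2V$ with its trivial summand removed if $a-b=2$.

Call $\tau=(\tau_1,\ldots,\tau_4)$ \emph{uniform} if its four entries have the same parity. It is classical that the $\mathrm{SO}_4$-invariants in $\nabla^\tau V$ have dimension $1$ if $\tau$ is uniform and $0$ otherwise. (Equivalently, $S^{(d,d)}\otimes S^{(d,d)}$ is the sum of the $S^\tau$ for uniform partitions $\tau$ of $2d$; see \cite[Theorem~B]{BB}.) So, by Pieri's rule, $g(\alpha,\alpha,\kappa)$ is the number of uniform partitions obtained by adding a horizontal strip of size $a-b$ to $\kappa$, reduced by $1$ if $\kappa$ is itself uniform.

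If $a-b=1$ then one entry of $\kappa$ differs in parity from the other three, and we may add a box to that row. Suppose that $a-b=2$. If $\kappa$ is uniform then $\kappa_{i-1}\ge\kappa_i+2$ for some $i\le4$, since $\kappa$ is admissible. We may add two boxes to row $1$ or to row $i$. Otherwise $\kappa$ has two odd and two even entries, and by admissibility one of these pairs consists of distinct numbers. Neither of the two corresponding rows has the same length as the row above it, so we may add a box to each.
\end{proof}

\begin{lemma}\label{lemma:choose}
Let $p\ge4$. If $R_4(\nu)>p$ then $\nu$ contains an admissible partition of $p$.
\end{lemma}

\begin{proof}
Choose a partition $\tau\subseteq\nu$ of $p+1$ with at most four parts. Suppose that removing any removable box leaves an inadmissible partition, that is, one whose columns all have even length. Then $\tau$ has exactly one column of odd length, and its only removable box ends this column. So $\tau$ is a rectangle, and therefore a single column. This is impossible since $p+1\ge5$.
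\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\lambda=\lambda(n)$ and let $m$, $r$ and $u$ be as in Definition~\ref{defn:lambda}. Since $\lambda_1>m=\lambda_1'$, the restriction of $S^\lambda$ to $A_n$ is irreducible. Each irreducible $A_n$-module is a summand of the restrictions of both $S^\nu$ and $S^{\nu'}$ for some $\nu$, so it remains to prove~\eqref{eq:aim}. Let $\alpha=(\lambda_1,\lambda_2)$ and $p=|\alpha|$. Note that $\lambda_1-\lambda_2\in\{1,2\}$. Let $\Y$ be the set of families of type $\alpha$ in Proposition~\ref{prop:span}.

If $n\in\{5,6\}$ then $\lambda=\alpha$. Each partition of $n$ is admissible or has an admissible conjugate, since the conjugates of $(3,3)$ and $(2,2,1,1)$ are $(2,2,2)$ and $(4,2)$. So Proposition~\ref{prop:tworow} applies. From now on $m\ge3$.

\subsection{The case $m\le24$}
Here $\lambda=\alpha\sqcup\rho_{m-2}$ and $p=2m-1+r<n$. The families in $\Y$ have heights at least $m$, while $\Delta_{m-2}$ has heights at most $m-1$. By Corollary~\ref{cor:stack} and Propositions~\ref{prop:span} and~\ref{prop:tworow}, we have $g(\lambda,\lambda,\nu)>0$ whenever $\nu$ contains an admissible partition of $p$.

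Conjugating if necessary, we may assume that $R=R_4(\nu)\ge R_4(\nu')$. Suppose that $\nu$ contains no admissible partition of $p$. Then $R\le p$, by Lemma~\ref{lemma:choose}.

The quantity $16n-p^2=8m(m+1)+16r-(2m-1+r)^2$ is concave in $r$. It is positive at $r=0$, and at $r=m+1$ it equals $16+24m-m^2>0$. Hence $R\le p<4\sqrt n$. By Lemma~\ref{lemma:rows} we have $\nu_4<4$ and
\[n+c=R+R_4(\nu')\le2R,\]
where $c$ is the number of boxes $(i,j)$ of $\nu$ with $i,j\le4$. Since $R_4(\nu')\le R<n$, both $\nu_1$ and $\nu_1'$ are at least $5$, and so $c\ge7$. On the other hand,
\begin{equation}\label{eq:nine}
2p-n=n-2N_{m-2}\le N_{m+1}-2N_{m-2}=9-\tfrac12(m-4)(m-5)\le9.
\end{equation}

If $R=p$ then the first four rows of $\nu$ form an inadmissible partition. Then $\nu_2=\nu_1\ge5$, so $c\ge10$ and $2p-n\ge10$, contrary to~\eqref{eq:nine}. Therefore $R\le p-1$, and $2p-n\ge c+2\ge9$. It follows that equality holds throughout. Thus $n\in\{15,21\}$, $c=7$ and $R=R_4(\nu')$, and so $\nu$ is the self-conjugate hook.

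For these two partitions we use the semigroup property \cite{CHM}, which says that triples with positive Kronecker coefficient are closed under addition. Theorem~\ref{thm:OAI} gives $g(\rho_m,\rho_m,\eta)>0$ for all $\eta$, and $g(\gamma,\gamma,(r))=1$ for every partition $\gamma$ of $r$. Hence $g(\lambda,\lambda,\nu)>0$ follows from
\begin{align*}
\lambda(15)&=\rho_4+(3,2),&(8,1^7)&=(3,1^7)+(5),\\
\lambda(21)&=\rho_5+(3,3),&(11,1^{10})&=(5,1^{10})+(6).
\end{align*}

\subsection{The case $m\ge25$}
Here $\lambda=\alpha\sqcup\beta\sqcup\rho_{m-4}$, where $\beta=(m-2+u,m-3+u)$. The family $B_{m-3+u}$ has type $\beta$ and heights $m-2+u$ and $m-1+u$. It lies above $\Delta_{m-4}$, and below each family in $\Y$ because $\lambda_2+1\ge m+u$. By Corollary~\ref{cor:stack} and Propositions~\ref{prop:span} and~\ref{prop:tworow}, it suffices to find admissible partitions $\kappa^1$ of $p$ and $\kappa^2$ of $|\beta|$ such that $S^{\kappa^1}\cdot S^{\kappa^2}$ has a summand $S^\kappa$ with $\kappa\subseteq\nu$.

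Let $c=\lfloor\sqrt n\rfloor$. We have $|\beta|<p=2m-1+r-2u\le2m+(r+1)/2$. The quantity $16n-\bigl(2m+(r+9)/2\bigr)^2$ is concave in $r$ and is positive at both $r=0$ and $r=m+1$. Hence $4c>4\sqrt n-4>p$.

We may assume that $R_8(\nu)\ge R_8(\nu')$. Since $n>256$, we have $n/2>8\sqrt n$, and so $R_8(\nu)\ge8c$ in both cases of Lemma~\ref{lemma:rows}. By Lemma~\ref{lemma:ind}(ii) there exists $\tau\subseteq\nu$ such that $S^\tau$ is a summand of $M^{(c^8)}=M^{(c^4)}\cdot M^{(c^4)}$. Thus $S^\tau$ is a summand of $S^{\tau^1}\cdot S^{\tau^2}$ for some partitions $\tau^1$ and $\tau^2$ of $4c$, each with at most four parts.

Lemma~\ref{lemma:choose} gives admissible partitions $\kappa^1\subseteq\tau^1$ of $p$ and $\kappa^2\subseteq\tau^2$ of $|\beta|$. The restriction of $S^\nu$ to $S_p\times S_{|\beta|}$ then contains $S^{\kappa^1}\boxtimes S^{\kappa^2}$. So does the restriction of some summand $S^\kappa$ of the restriction of $S^\nu$ to $S_{p+|\beta|}$. This $\kappa$ is as required, and the proof is complete.\qed

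\section{The two halves of the staircase module}\label{sec:halves}

In this section $n=N_m$, $\rho=\rho_m$ and $g(\nu)=g(\rho,\rho,\nu)$. Note that $g(\nu)=g(\nu')$. Let $\sigma\in A_n$ have cycle lengths $2m-1,2m-5,\ldots$, the diagonal hook lengths of $\rho$. Their product $z$ is the order of the centralizer of $\sigma$ in $S_n$. We assume throughout that $m$ exceeds a suitable absolute constant. Theorem~\ref{thm:halves} is a consequence of the following proposition.

\begin{proposition}\label{prop:strict}
If $\nu\ne(n),(1^n)$ then $g(\nu)>|\chi^\nu(\sigma)|$. Moreover $g(\rho)>6\sqrt z$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:halves} assuming Proposition~\ref{prop:strict}]
We use the character values in \cite[\S2.5]{JK}. The $S_n$-class of $\sigma$ splits into two $A_n$-classes, each of size $|A_n|/z$. Let $\chi$ be the restriction of $\chi^\rho$ to $A_n$ and let $\epsilon=\chi(\sigma)\in\{1,-1\}$. The characters of $U^\pm$ are $\psi^\pm=\frac12(\chi\pm\delta)$, where $\delta$ takes the values $\pm\sqrt{\epsilon z}$ on these two classes and vanishes elsewhere. For signs $a$ and $b$,
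\begin{equation}\label{eq:psi}
4\psi^a\psi^b=\chi^2+(a+b)\chi\delta+ab\,\delta^2.
\end{equation}

Let $\phi$ be a non-trivial irreducible constituent of the restriction of $\chi^\nu$. Set $d=2$ if $\nu\ne\nu'$ and $d=1$ otherwise, so that $\langle\chi^2,\phi\rangle=d\,g(\nu)$. If $\nu\ne\rho$ then $\phi$ takes the value $d\chi^\nu(\sigma)/2$ on both classes. Hence
\[4\langle\psi^a\psi^b,\phi\rangle=d\bigl(g(\nu)+ab\epsilon\chi^\nu(\sigma)\bigr)>0.\]
If $\nu=\rho$ then, on both classes, $|\phi|\le\sqrt z$ and the sum of the last two terms in~\eqref{eq:psi} has absolute value at most $3z$. Hence $4\langle\psi^a\psi^b,\phi\rangle\ge g(\rho)-6\sqrt z>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:strict}}
We need three lemmas, each an application of Corollary~\ref{cor:stack}. Let $D=\lfloor m^{1/10}\rfloor$ and $L=\lfloor m^{19/20}\rfloor$. Call a partition of $n$ \emph{wide} if at least half of its boxes $(i,j)$ satisfy $j\ge i$.

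\begin{lemma}\label{lemma:fat}
If $\nu$ is wide and $\nu_D\ge L$ then $g(\nu)\ge m^m$.
\end{lemma}

\begin{proof}
Let $q=2000$, $D_0=\lfloor D/q\rfloor$, $L_0=\lfloor m/(100D_0)\rfloor$ and $T=D_0L_0$. Then $D_0\le L_0$, $qL_0\le L$ and $m/101\le T\le m/100$.

We first find $\theta\subseteq(L^D)$ such that $[M^{(q^T)}:\theta]\ge m^m$. Let $\xi=(L_0^{D_0})$ and $f=\dim S^\xi$. The hook formula gives $f\ge T!/(2L_0)^T\ge(D_0/6)^T$. Let $V=S^\xi\cdots S^\xi$, with $q$ factors. The coefficient of $x_1\cdots x_T$ in the Schur function $s_\xi$ is $f$. So, taking the coefficient of $x_1^q\cdots x_T^q$ in $s_\xi^q$, we get
\[\sum_\theta[V:\theta]\,[M^{(q^T)}:\theta]\ge f^q.\]
There are at most $2^{qT}$ partitions $\theta$ of $qT$, and those with $[V:\theta]>0$ are contained in $(L^D)$. We have $[V:\theta]\dim S^\theta\le\dim V\le q^{qT}f^q$, and $[V:\theta]f^q\le\dim S^\theta$ by Frobenius reciprocity. Hence $[V:\theta]\le q^{qT}$. It follows that, for some $\theta\subseteq(L^D)$,
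\[[M^{(q^T)}:\theta]\ge\bigl(D_0/(12q)\bigr)^{qT}\ge m^{qT/11}\ge m^m.\]

Next, $R_{4T}(\nu)\ge4T\times0.51m$. Otherwise $\nu_{4T}<0.51m$, and the number of boxes with $j\ge i$ is less than $0.51m^2/25+(0.51m+1)^2/2<n/2$. So if $\nu^-$ is obtained by deleting the first $L$ columns of $\nu$, then $R_{4T}(\nu^-)\ge4T\times m/2$.

For $1\le i\le T$, let $Y_i=B_{m+1-2i}$, a family of odd size $p_i<2m$. Let $\mu^i$ be a partition of $p_i-q$ into at most four parts, each at most $m/2$. By Lemma~\ref{lemma:ind}(ii) there exists $\eta\subseteq\nu^-$ such that $S^\eta$ is a summand of $M^{\mu^1}\cdots M^{\mu^T}$. Hence $S^\eta$ is a summand of $S^{\eta^1}\cdots S^{\eta^T}$, where each $\eta^i$ is a partition of $p_i-q$ with at most four parts. By Propositions~\ref{prop:span} and~\ref{prop:tworow}, $S^{\eta^i+(q)}$ is a summand of $W(Y_i)$. Since $\nu_D\ge L$, we have $\eta+\theta\subseteq\nu$. Now Corollary~\ref{cor:stack}, with $k=m-2T$, and Lemma~\ref{lemma:ind}(iii) give
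\[g(\nu)\ge[S^{\eta^1+(q)}\cdots S^{\eta^T+(q)}:\eta+\theta]\ge[M^{(q^T)}:\theta]\ge m^m.\qedhere\]
\end{proof}

\begin{lemma}\label{lemma:thin}
If $\nu_1\ge m^{19/10}/5$, and either $\nu_2\ge3m$ or $\nu'_1>3m$, then $g(\nu)\ge m^{m/2}$.
\end{lemma}

\begin{proof}
Let $a=\lfloor m^{4/5}\rfloor$ and $k=m-a-1$. Let $X_0$ consist of $a+1$ copies of each of the $k+1$ points of height $k+2$. Given a family $X$ of type $\rho_a$, let $X^+$ be the union of $X_0$ with the translate of $X$ by $(k+1,k+1)$. Then $X^+$ has type $(m,m-1,\ldots,k+1)$ and lies above $\Delta_k$. Let $\Y$ be the set of all such $X^+$. For a partition $\gamma$ of $N_a$, let $\gamma^+=\gamma+(|X_0|)$. We claim that
\begin{equation}\label{eq:corner}
[W(\Y):\gamma^+]\ge g(\rho_a,\rho_a,\gamma).
\end{equation}

To see this we adapt the proof of the semigroup property. Let $E$ have basis $v_1,\ldots,v_n$. Identify a tabloid with the tensor having $v_i$ in position $x$ whenever $x$ lies in row $i$. A polytabloid then becomes a tensor product of alternating tensors, one for each column. Let $\Phi$ be the projection from the tensor algebra of $E\otimes E\otimes E$ to its symmetric algebra. If $\mathcal X$ is a set of families of the same type then $[W(\mathcal X):\gamma]$ is the dimension of the coinvariants of $W(\mathcal X)\otimes S^\gamma$. This is the dimension of the span of the $\Phi(w_X\otimes e(t))$, where $X\in\mathcal X$ and $t$ is a $\gamma$-tableau with entries from $X$.

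Let $t^+$ be obtained by appending the elements of $X_0$ to the first row of $t$. The copies of each point of $X_0$ form a column in both of the tableaux defining $w_{X^+}$. Hence
\[\Phi(w_{X^+}\otimes e(t^+))=\pm\bigl((a+1)!\,\det(v_i\otimes v_j\otimes v_1)_{1\le i,j\le a+1}\bigr)^{k+1}\,\Phi(w_X\otimes e(t)).\]
The symmetric algebra is an integral domain, and the $W(X)$ for all families $X$ of type $\rho_a$ span $S^{\rho_a}\otimes S^{\rho_a}$. This proves~\eqref{eq:corner}.

It remains to choose $\gamma$. Let $j=\lceil2m/a\rceil$ and $\ell=N_a-N_{a-j}$. Then $j\le a/2$ and $m\le\ell\le3m$. Let $\phi$ be the character of $S_\ell$ for the skew shape $\rho_a/\rho_{a-j}$. Filling its antidiagonals in turn shows that $\phi(1)\ge\prod_{i=a-j+1}^ai!\ge(a/6)^\ell$. Therefore
\[\langle\phi,\phi\rangle\ge\phi(1)^2/\ell!\ge\bigl(a^2/(108m)\bigr)^m\ge(3m+1)\,m^{m/2}.\]
The restriction of $\chi^{\rho_a}$ to $S_{N_a-\ell}\times S_\ell$ contains $\chi^{\rho_{a-j}}\boxtimes\phi$, and $\phi\sgn=\phi$ because the skew shape is self-conjugate. So the square of this restriction contains each of $1\boxtimes1$ and $1\boxtimes\sgn$ at least $\langle\phi,\phi\rangle$ times.

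By Pieri's rule these two characters induce to the sum of the $\chi^{(N_a-i,i)}$ for $0\le i\le\ell$, and to the sum of the $\chi^{(N_a-i,1^i)}$ for $i\in\{\ell-1,\ell\}$, respectively. Each sum therefore has a term $\chi^\gamma$ with $g(\rho_a,\rho_a,\gamma)\ge m^{m/2}$. Take $\gamma$ from the first sum if $\nu_2\ge3m$ and from the second otherwise. Since $\gamma^+_1\le(a+1)m\le\nu_1$, we have $\gamma^+\subseteq\nu$. The lemma follows from~\eqref{eq:corner} and Corollary~\ref{cor:stack}.
\end{proof}

\begin{lemma}\label{lemma:shallow}
Let $d=n-\nu_1$. If $1\le d\le m^{49/25}$ then $g(\nu)>|\chi^\nu(\sigma)|$.
\end{lemma}

\begin{proof}
Let $\bar\nu=(\nu_2,\nu_3,\ldots)$. Expanding the Jacobi--Trudi determinant along its first row gives $s_\nu=\sum_{i\ge0}(-1)^is_{(\nu_1+i)}s_{\bar\nu/(1^i)}$. Hence $\chi^\nu(\sigma)$ is a signed sum with one term for each set of cycles of $\sigma$ of total length $d-i\le d$. This term is the value of the skew character $\chi^{\bar\nu/(1^i)}$ on the product of these cycles. The cycle lengths are distinct and odd, so such a set has at most $\sqrt d$ members, and there are at most $(d+1)^{\sqrt d}$ such sets. In the Murnaghan--Nakayama rule there are at most $d$ ways to remove each rim hook. Therefore
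\begin{equation}\label{eq:upper}
|\chi^\nu(\sigma)|\le(d+1)^{2\sqrt d}.
\end{equation}

Let $a=\lfloor m/2\rfloor$, $\alpha=(m,m-1,\ldots,m-a+1)$ and $t=\min\bigl(d,\lfloor(a-1)/2\rfloor\bigr)$. Since $|\alpha|\le n-m^2/8\le\nu_1$, there is a partition $\kappa\subseteq\nu$ of $|\alpha|$ with exactly $t$ boxes below its first row. The points of height $i+1$ form a family of type $(i)$, whose module is trivial. Applying Corollary~\ref{cor:stack} to these families, for $m-a<i\le m$, we get $g(\nu)\ge[M^\alpha:\kappa]$.

Given any $t$ distinct numbers from $\{2,\ldots,a\}$, place them in standard order below the first row of $\kappa$. Complete the content to $\alpha$ using the first row, which then begins with $m\ge t$ entries equal to $1$. The result is semistandard, so
\[g(\nu)\ge\binom{a-1}{t}\ge\max(a-1,2^t).\]

Choose an absolute constant $d_0$ such that $2^d>(d+1)^{2\sqrt d}$ for all $d\ge d_0$. If $d<d_0$ then $a-1$ exceeds the bound in~\eqref{eq:upper}. If $d\ge d_0$ and $t=d$ then so does $2^t$. Finally, if $t<d$ then $2^t\ge2^{m/5}$, while the bound in~\eqref{eq:upper} is at most $m^{4m^{49/50}}<2^{m/5}$.
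\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Column orthogonality gives $|\chi^\nu(\sigma)|\le\sqrt z$, and
\[6\sqrt z\le6(2m)^{(m+1)/4}<m^{m/2}.\]
Neither $g(\nu)$ nor $|\chi^\nu(\sigma)|$ changes when $\nu$ is conjugated, so we may assume that $\nu$ is wide. If $\nu_D\ge L$, as is the case for $\nu=\rho$, then Lemma~\ref{lemma:fat} applies.

Suppose that $\nu_D<L$. Counting the boxes $(i,j)$ with $j\ge i$ gives $n/2\le D\nu_1+L^2$, and so $\nu_1\ge m^{19/10}/5$. If $\nu_2\ge3m$ or $\nu_1'>3m$ then Lemma~\ref{lemma:thin} applies. Otherwise $1\le n-\nu_1\le3m(D+L)\le m^{49/25}$, and Lemma~\ref{lemma:shallow} applies.
\end{proof}

\end{document}
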